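\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{\bf The critical two-point function of hierarchical percolation is comparable to the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

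\begin{document}
\maketitle

\begin{abstract}
We consider long-range percolation on the hierarchical lattice with a translation-invariant kernel $J$. Our only hypothesis is that the random walk with steps drawn from $J$ has spectral dimension bounded away from $2$ and $\infty$ at every scale. We prove that
\[
\P_{\beta_c}(x\lra y)\asymp G(y-x)
\]
for all $x$ and $y$, where $G$ is the Green function of this walk, and we prove corresponding bounds below $\beta_c$. The kernel need not be radially symmetric or comparable to a power of the distance, and it may vanish outside a set of density zero, as for the weighted infinite hypercube. It follows that the triangle condition holds for percolation exactly when it holds for the walk.
\end{abstract}

\section{Introduction}

In high dimensions, critical percolation should connect two points with a probability comparable to a random walk Green function. For long-range models, the prediction of Sak \cite{Sak} is that this comparison persists below the upper critical dimension. Hutchcroft \cite{H21} confirmed this on the hierarchical lattice for kernels comparable to $\|x\|^{-d-\alpha}$, pointwise when the kernel is radially symmetric and on average over balls otherwise.

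For such kernels, the edges between two balls form a complete bipartite graph with roughly equal weights, so that clusters interact through their sizes alone. The proof in \cite{H21} rests on this property. In this paper we show that the conclusion does not. We prove the pointwise comparison with the Green function under a hypothesis on the return probabilities of the walk, allowing kernels for which the interaction between two clusters depends on their shapes.

\subsection{The model}

Fix integers $d\geq1$ and $L\geq2$. The \textbf{hierarchical lattice} is the group $\bbH=\bbH^d_L=\bigoplus_{i\geq1}(\Z/L\Z)^d$. For $x\neq0$ we put $\|x\|=L^{\max\{i:x_i\neq0\}}$, and we put $\|0\|=0$ and $\langle x\rangle=1\vee\|x\|$. The ball $\Lambda_n=\{x:\|x\|\leq L^n\}$ is a subgroup with $L^{dn}$ elements. Given $f:\bbH\to[0,\infty)$ and $D\subseteq\bbH$, we write $f(D)=\sum_{x\in D}f(x)$.

A \textbf{kernel} is a function $J:\bbH\to[0,\infty)$ with $J(x)=J(-x)$, $J(0)=0$ and $J(\bbH)=1$. (The last condition merely fixes the unit for $\beta$.) Under $\P_\beta$, the edges $\{x,y\}$ are open independently with probabilities $1-e^{-\beta J(y-x)}$. We write $\chi(\beta)$ for the expected size of the cluster of $0$, and $\beta_c$ for the infimum of those $\beta$ at which this cluster is infinite with positive probability.

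Let $p_t$ be the law at time $t$ of the random walk that starts at $0$ and jumps from $x$ to $y$ at rate $J(y-x)$. Its \textbf{Green function} with mass $\kappa\geq0$ is
\[
G_\kappa(x)=\int_0^\infty e^{-\kappa t}p_t(x)\,dt,\qquad G=G_0.
\]
Our hypothesis is that there are constants $1<\gamma_1\leq\gamma_2<\infty$ and $C_0<\infty$ such that
\begin{equation}\label{T}\tag{T}
\frac1{C_0}\Bigl(\frac ts\Bigr)^{\gamma_1}\leq\frac{p_s(0)}{p_t(0)}\leq C_0\Bigl(\frac ts\Bigr)^{\gamma_2}\qquad\text{for all }1\leq s\leq t.
\end{equation}
If $J(x)$ is comparable to $\|x\|^{-d-\alpha}$ then $p_t(0)$ is comparable to $t^{-d/\alpha}$, and \eqref{T} becomes the condition $\alpha<d$. For $J$ proportional to $\|x\|^{-d-\alpha}$ this is exactly the range in which $\beta_c<\infty$ \cite{DG,KMT}, so we cannot allow $\gamma_1=1$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $J$ be a kernel on $\bbH^d_L$ satisfying \eqref{T}. Then $\beta_c<\infty$, and there are positive constants $a$ and $A$, depending only on $L$, $\gamma_1$, $\gamma_2$ and $C_0$, such that
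\[
a\,G(y-x)\leq\P_{\beta_c}(x\lra y)\leq A\,G(y-x)\qquad\text{for all }x,y\in\bbH^d_L.
\]
\end{theorem}

Below $\beta_c$ the Green function acquires a mass of order $1/\chi(\beta)$.

\begin{theorem}\label{thm:sub}
The constants in Theorem~\ref{thm:main} can be chosen so that
\[
a\,G_{A/\chi(\beta)}(y-x)\leq\P_\beta(x\lra y)\leq A\,G_{a/\chi(\beta)}(y-x)
\]
for all $x,y\in\bbH^d_L$ and $\beta_c/2\leq\beta<\beta_c$.
\end{theorem}

The following corollary contains Theorem 1.1 and Corollary 1.2 of \cite{H21}. Indeed, the pointwise bounds on $J$ assumed there imply \eqref{eq:stable}, because a proper subgroup omits at least half of $\Lambda_n$.

\begin{corollary}\label{cor:stable}
Let $0<\alpha<d$ and $c,C>0$, and let $J$ be a kernel satisfying
\begin{equation}\label{eq:stable}
J(\bbH\setminus\Lambda_n)\leq CL^{-\alpha n}\qquad\text{and}\qquad J(\Lambda_n\setminus V)\geq cL^{-\alpha n}
\end{equation}
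for every $n\geq1$ and every proper subgroup $V$ of $\Lambda_n$. Then \eqref{T} holds, and there are positive constants $a$ and $A$, depending only on $d,L,\alpha,c,C$, such that
\[
aL^{-(d-\alpha)n}\leq\min_{x\in\Lambda_n}\P_{\beta_c}(0\lra x\text{ in }\Lambda_n)\leq\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}\P_{\beta_c}(0\lra x)\leq AL^{-(d-\alpha)n}
\]
for every $n\geq0$. If in addition either $\alpha>d/2$ or $J(x)\leq C\langle x\rangle^{-d-\alpha}$ for all $x$, then
\[
a\langle x\rangle^{-d+\alpha}\leq\P_{\beta_c}(0\lra x)\leq A\langle x\rangle^{-d+\alpha}\qquad\text{for all }x.
\]
\end{corollary}

\noindent\textbf{Examples.} The following kernels lie outside the scope of \cite{H21}.
\begin{enumerate}
\item \emph{The weighted infinite hypercube.} Take $d=1$, $L=2$ and $0<\alpha<1$, and let $J$ be supported on the basis vectors $e_n$, with $J(e_n)$ proportional to $2^{-\alpha n}$. Each vertex has only one potential edge of each length, but \eqref{eq:stable} holds. When $\alpha<1/2$, the probability of $0\lra e_n$ is at least of order $2^{-\alpha n}$, which is much larger than $\langle e_n\rangle^{-1+\alpha}$. Thus $G$ cannot be replaced by a function of the distance in Theorem~\ref{thm:main}.
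\item \emph{Kernels supported on the axes.} Write $\bbH^d_L=(\bbH^1_L)^d$. Let $J(x)$ be comparable to $\|x\|^{-1-\alpha_i}$ on the $i$th axis and zero elsewhere. Then $p_t(0)$ is comparable to $t^{-\sum_i1/\alpha_i}$, so the theorems apply whenever $\sum_i1/\alpha_i>1$.
\item \emph{Kernels without an exponent.} Condition \eqref{T} permits logarithmic corrections, and it permits the effective exponent to oscillate between the mean-field and non-mean-field ranges.
\end{enumerate}

Theorem~\ref{thm:main} also decides the triangle condition, which implies mean-field critical behaviour \cite{AN,BA,Htri}.

\begin{corollary}\label{cor:triangle}
If $J$ satisfies \eqref{T}, then $\sum_{x,y}\P_{\beta_c}(0\lra x)\P_{\beta_c}(x\lra y)\P_{\beta_c}(y\lra0)$ is finite if and only if $\int_0^\infty t^2p_t(0)\,dt$ is finite.
\end{corollary}

\noindent\textbf{Earlier work.} Since \cite{H21}, the radially symmetric power-law model has been studied in much finer detail \cite{Hvol,CMS}. The two-point estimate has also been carried over to $\Z^d$. The averaged upper bound was proved in \cite{H22}, the averaged lower bound for $\alpha<1$ in \cite{BB}, and pointwise critical and subcritical bounds for $\alpha<1$ in \cite{H24}. These were extended to the effectively long-range regime in \cite{HII}. In all these works, the upper bounds on the two-point function require a pointwise power-law lower bound on $J$. Comparisons with the Green function are also known for spread-out models above the upper critical dimension \cite{HHS,CS,DMPS}. Our results need no pointwise bound on $J$ and no small parameter, and they hold on both sides of the upper critical dimension.

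\medskip
\noindent\textbf{About the proof.} We first replace the balls by subgroups adapted to $J$. To bound the susceptibility inside these subgroups we follow the strategy of \cite{H21}: an excessive value at one scale would propagate to all larger scales, contradicting the sharpness of the phase transition. The propagation step can no longer use cluster sizes, and we derive it from the inequalities of Gladkov \cite{Gladkov}.

The main difficulty is then to show that large clusters spread out, when individual edges do not. The BK inequality bounds the two-point function in terms of its own convolution powers. As in the flattening argument of Bourgain and Gamburd \cite{BG}, this forces it either to be well spread or to concentrate on a subgroup of large index. We exclude the second possibility by studying percolation inside that subgroup.

\begin{remark}
We do not know whether the upper bound in \eqref{T} can be dropped, or whether the upper bound of Theorem~\ref{thm:main} holds for every kernel. Our estimates hold up to constants, and do not address whether $\P_{\beta_c}(0\lra x)/G(x)$ converges for the power-law kernel.
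\end{remark}

\section{Proof}

We write $\preceq$, $\succeq$ and $\asymp$ for relations holding up to positive constants that depend only on $L$ and the constants in \eqref{T}. From Section~\ref{sec:green} onwards, \eqref{T} enters only through the conditions (A1)--(A3) below. Subscripts indicate any further dependence.

Let $\tau_D(x,y)$ be the $\P_\beta$-probability that $x$ and $y$ are connected inside $D\subseteq\bbH$. For a subgroup $V$ we put $\tau_V(x)=\tau_V(0,x)$ and $\chi_V=\tau_V(V)$, and we abbreviate $\tau=\tau_\bbH$. The indicator of an equivalence relation is a positive semidefinite matrix, so $\tau_V$ is a positive definite function. Consequently
\begin{equation}\label{eq:PD}
(f*\nu)(W)\leq f(W)
\end{equation}
for every finite subgroup $W$ and probability measure $\nu$, whenever $f$ is $\tau$ or a convolution power of $\tau_V$ with $V$ finite.

If $W\subseteq V$ are subgroups and $W$ is finite, the BK inequality applied at the first exit from $W$ gives
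\begin{equation}\label{eq:SL}
\tau_V\leq\tau_W+\tau_W*(\beta J\one_{V\setminus W})*\tau_V.
\end{equation}
Summing this, and exhausting $V$ by finite subgroups if necessary, we obtain
\begin{equation}\label{eq:phi}
\chi_V\leq\frac{\chi_W}{1-\beta J(V\setminus W)\chi_W}\qquad\text{whenever the denominator is positive.}
\end{equation}

\subsection{Subgroups adapted to the kernel}

A sequence of finite subgroups $\{0\}=H_0\subsetneq H_1\subsetneq\cdots$ is an \textbf{adapted chain} with base $b>1$ if
\begin{itemize}
\item[(A1)] $J(H_n^c)\preceq b^{-n}$ for every $n\geq0$;
\item[(A2)] $J(H_n\setminus V)\succeq b^{-n}$ for every subgroup $V$ that does not contain $H_n$;
\item[(A3)] $b^{\gamma_1(m-n)}\preceq[H_m:H_n]\preceq b^{\gamma_2(m-n)}$ for all $m\geq n$.
\end{itemize}

\begin{prop}\label{prop:chain}
If \eqref{T} holds, there is an adapted chain whose base depends only on $L$ and the constants in \eqref{T}.
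\end{prop}

\begin{proof}
For a character $k$ of $\bbH$, let $\psi(k)=\frac12\sum_xJ(x)|1-k(x)|^2$. Then $p_t(0)=\int e^{-t\psi}$, where the integral is with respect to the Haar probability measure on the dual group. Let $v(s)$ be the measure of $E_s=\{\psi\leq s\}$. For every $R>0$,
\[
e^{-1}v(1/t)\leq p_t(0)\leq v(R/t)+e^{-R/2}p_{t/2}(0).
\]
Since $e^{-1}\leq p_t(0)\leq1$ for $t\leq1$, \eqref{T} gives $p_{t/2}(0)\preceq p_t(0)$ for all $t>0$. Taking $R$ to be a large constant shows that $v(s)\asymp p_{1/s}(0)$ for all $s>0$.

We next apply Ruzsa's covering argument \cite{Ruzsa} to the symmetric set $E=E_s$. Since $\sqrt\psi$ is subadditive, the product sets satisfy $E^j\subseteq E_{j^2s}$. Let $X\subseteq E^3$ be maximal such that the sets $kE$ with $k\in X$ are disjoint. Then $|X|\leq v(16s)/v(s)\preceq1$ and $E^3\subseteq XE^2$. Every character has order at most $L$, so the group generated by $E$ satisfies
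\[
\langle E\rangle\subseteq\langle X\rangle E^2\subseteq E^{3L|X|+2}\subseteq E_{C_1s}
\]
for a constant $C_1$. This group is open. Its annihilator $F_s\subseteq\bbH$ is therefore finite, with $|F_s|\asymp1/p_{1/s}(0)$. Averaging $\psi$ over $\langle E\rangle$ gives $J(F_s^c)\leq C_1s$. If a subgroup $V$ does not contain $F_s$, then some character $k$ is trivial on $V$ but not on $F_s$, and $s<\psi(k)\leq2J(V^c)$. Thus
\begin{equation}\label{eq:contain}
J(V^c)\leq s/2\quad\Longrightarrow\quad F_s\subseteq V.
\end{equation}

For $0<s\leq2$, consider the functional $\Phi_s(H)=J(H^c)+s\log|H|$ on finite subgroups, and put $F=F_{s/(2C_1)}$. Since $J(F^c)\leq s/2<s\log2$, we have $\Phi_s(H\cap F)<\Phi_s(H)$ unless $H\subseteq F$. Hence $\Phi_s$ has a minimizer $H(s)$, and $H(s)\subseteq F$. Put $u=1+J(H(s)^c)/s$. Then $F_{2us}\subseteq H(s)$ by \eqref{eq:contain}, and the inequality $\Phi_s(H(s))\leq\Phi_s(F)$ gives
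\[
u\leq\tfrac32+\log\bigl(|F|/|F_{2us}|\bigr)\preceq1+\log u.
\]
So $u\preceq1$, whence $J(H(s)^c)\preceq s$ and $|H(s)|\asymp1/p_{1/s}(0)$. Comparing $H(s)$ with $H(s)\cap V$ gives
\begin{equation}\label{eq:min}
J(H(s)\setminus V)\geq s\log[H(s):H(s)\cap V]
\end{equation}
for every subgroup $V$. In particular $H(2)=\{0\}$, because $2\log2>1$.

Finally, let $s'<s$, $H=H(s)$, $H'=H(s')$ and $q=[H:H\cap H']=[H+H':H']$. By \eqref{eq:min} and the minimality of $H'$,
\[
s\log q\leq J(H\setminus H')\leq J((H+H')\setminus H')\leq s'\log q.
\]
So $q=1$ and $H\subseteq H'$. We may now take $H_n=H(2b^{-n})$, where $b$ is a constant large enough that \eqref{T} makes all the inclusions strict.
\end{proof}

We fix an adapted chain from now on. The kernel is supported on $H_\infty=\bigcup_nH_n$, so we need only consider points of this subgroup. The \textbf{level} of $x$ is the least $n$ with $x\in H_n$, and the level of an edge $\{x,y\}$ is the level of $y-x$. We write
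\[
J_n=J\one_{H_n^c},\qquad\lambda_n=J(H_n^c),\qquad U_n=\one_{H_n}/|H_n|,\qquad\tau_n=\tau_{H_n},\qquad\chi_n=\chi_{H_n}.
\]
By (A1) and (A2), $\lambda_n\asymp b^{-n}$. The indices $i,j,m,n$ are finite unless we say otherwise. We will often use the following consequence of (A2), in which $c>0$ is a constant.
\begin{itemize}
\item[(A4)] For every finite subgroup $W$ and every $i$, the group $(W+H_i)/W$ is generated by its cosets $v$ with $J(v)\geq cb^{-i}/[W+H_i:W]$.
\end{itemize}
Indeed, if these cosets generated a proper subgroup $V/W$, we would have $J(H_i\setminus V)<cb^{-i}$.

\subsection{The Green function}\label{sec:green}

Fix an integer $r\geq\gamma_2+1$. For $n\leq m\leq\infty$ define
\[
g_{n,m}=b^nU_n*\sum_{s=0}^{r-1}\bigl(b^nJ\one_{H_m\setminus H_n}\bigr)^{*s},\qquad g_n=g_{n,\infty}.
\]
For $0\leq M\leq\infty$ and $0<\theta\leq1/2$ define
\[
\Sigma_M=\sum_{n\leq M}g_n,\qquad T_{M,\theta}=b^MU_M*\sum_{s\geq0}(\theta J_M/\lambda_M)^{*s},
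\]
with the conventions $T_{\infty,\theta}=0$ and $\lambda_\infty=0$. The Green function of the walk killed on leaving $H_m$ is
\[
G_{\kappa,m}=\sum_{s\geq0}(1+\kappa)^{-s-1}(J\one_{H_m})^{*s},\qquad G_{\kappa,\infty}=G_\kappa.
\]

\begin{prop}\label{prop:green}
Let $0\leq M\leq\infty$, $0<\theta\leq1/2$ and $\kappa=(\theta^{-1}-1)\lambda_M$. Then
\[
G_\kappa\asymp_\theta\Sigma_M+T_{M,\theta},\qquad\text{and}\qquad G_{\kappa,m}\succeq_\theta\sum_{n\leq m}g_{n,m}\quad\text{for every }m\leq M.
\]
\end{prop}

\begin{proof}
Let $q_{n,t}$ be the law at time $t$ of the walk on $H_n$ with jump rates $J\one_{H_n}$, and write its Fourier transform as $e^{-t\psi_n}$. Characters take values in the $L$th roots of unity. So if a character $k$ of $H_n$ is trivial on $H_{i-1}$ but not on $H_i$, then (A2) gives
\begin{equation}\label{eq:gap}
\psi_n(k)\succeq J(H_i\setminus\ker k)\succeq b^{-i}.
\end{equation}
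By (A3) there are $O(b^{\gamma_2(n-i)})$ such characters. Also $\widehat G_{0,n}=1/(\lambda_n+\psi_n)$. Fourier inversion therefore yields a constant $t_0$ such that
\begin{equation}\label{eq:walkflat}
q_{n,t}\geq\tfrac12U_n\quad\text{for }t\geq t_0b^n,\qquad\text{and}\qquad G_{0,n}^{*r}\preceq b^{rn}U_n.
\end{equation}

We have $G_{\kappa,m}=\int_0^\infty e^{-(\kappa+\lambda_m)t}q_{m,t}\,dt$, and for $n\leq m\leq\infty$,
\[
e^{-\lambda_mt}q_{m,t}=e^{-\lambda_nt}q_{n,t}*\sum_{s\geq0}\frac{t^s}{s!}\bigl(J\one_{H_m\setminus H_n}\bigr)^{*s}.
\]
For $n\leq m\wedge M$, the interval $[t_0b^n,t_0b^{n+1}]$ thus contributes $\succeq_\theta g_{n,m}$ to the integral. This proves the second claim, and also that $G_\kappa\succeq_\theta\Sigma_M$.

When $M<\infty$, splitting a walk at its steps of level greater than $M$ gives
\[
G_\kappa=\sum_{s\geq0}G_{\kappa,M}^{*(s+1)}*J_M^{*s}.
\]
The function $G_{\kappa,M}$ has total mass $\theta/\lambda_M$ and is $\succeq_\theta b^MU_M$, so $G_\kappa\succeq_\theta T_{M,\theta}$. By \eqref{eq:walkflat}, the terms with $s\geq r-1$ sum to $\preceq_\theta T_{M,\theta}$.

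It remains to bound the contribution of walks with at most $r-2$ steps of level greater than $M$. If such a walk has at least $r-1$ steps, mark $r-1$ steps of highest level and let $j\leq M$ be the lowest marked level. The $r$ unmarked stretches have all their steps in $H_j$. The contribution is therefore at most
\[
\sum_{s=0}^{r-2}J^{*s}+\sum_{1\leq j\leq M}G_{0,j}^{*r}*J_{j-1}^{*(r-1)}.
\]
Since $U_j*(J\one_{H_j\setminus H_{j-1}})\leq\lambda_{j-1}U_j$, we have
\begin{equation}\label{eq:absorb}
b^{rj}U_j*\bigl(J\one_{H_m\setminus H_{j-1}}\bigr)^{*(r-1)}\preceq g_{j,m}\qquad\text{for }1\leq j\leq m\leq\infty.
\end{equation}
Together with \eqref{eq:walkflat}, this bounds the contribution by a constant multiple of $\Sigma_M$.
\end{proof}

\begin{remark}\label{rem:converse}
For $b^n\leq t\leq b^{n+1}$, \eqref{eq:gap} gives $e^{-\lambda_nt}/|H_n|\leq p_t(0)\leq q_{n,t}(0)\preceq1/|H_n|$. The existence of an adapted chain is therefore equivalent to \eqref{T}.
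\end{remark}

\subsection{Second moment estimates}

In this section we prove two lower bounds on connections between different cosets. The first concerns many cosets at once, and it is essential that its constant does not depend on their number.

\begin{prop}[Coupling layers]\label{prop:layers}
Let $\beta>0$ and $0<\eta\leq1$, and let $W\subseteq W'$ be finite subgroups. Suppose that $W'/W$ is generated by cosets $v$ with $\beta J(v)\chi_W\geq\eta$. Then there is a constant $c(L,\eta)>0$ such that
\[
\tau_{W'}(z+W)\geq c(L,\eta)\chi_W\qquad\text{for every }z\in W'.
\]
\end{prop}

We rely on two results of Gladkov \cite[Theorems 6.2 and 4.3]{Gladkov}. Here and in the next lemma, $\tau(x_1,\dots,x_k)$ denotes the probability that $x_1,\dots,x_k$ lie in one cluster.

\begin{theorem}[Gladkov]\label{thm:gladkov}
Let $\omega$ be Bernoulli bond percolation on a finite graph, with arbitrary edge probabilities.
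\begin{enumerate}
\item For all vertices $x,y,z$ we have $\tau(x,y,z)^2\leq8\tau(x,y)\tau(y,z)\tau(z,x)$.
\item Suppose that a decision tree reveals some of the edges of $\omega$, and let $\omega'$ be obtained by resampling the other edges. If $\mathcal A$ and $\mathcal B$ are increasing events, then the probability that $\mathcal A$ occurs in $\omega$ and $\mathcal B$ occurs in $\omega'$, with witnesses sharing no revealed edge, is at most $\P(\mathcal A)\P(\mathcal B)$.
\end{enumerate}
\end{theorem}

Part 1 extends to infinite graphs by exhaustion. The first half of the next proof runs Gladkov's argument for part 1 with an additional point; see \cite{HII} for earlier multi-point extensions.

\begin{lemma}[An operator bound]\label{lem:operator}
Consider Bernoulli bond percolation on a finite graph. Let $P(x,y)=\one(x\lra y)$ and $\chi=\max_x\sum_y\tau(x,y)$. Then $\E[P\otimes P]$ has $\ell^2$ operator norm at most $73\chi^2$.
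\end{lemma}

\begin{proof}
Given vertices $x_1,\dots,x_4$, write $\tau_{ij}=\tau(x_i,x_j)$, and similarly for more indices. Put $s_1=\tau_{12}\tau_{34}$, $s_2=\tau_{13}\tau_{24}$ and $s_3=\tau_{14}\tau_{23}$. We claim that
\begin{equation}\label{eq:four}
\tau_{1234}\leq24\bigl(\sqrt{s_1s_2}+\sqrt{s_1s_3}+\sqrt{s_2s_3}\bigr).
\end{equation}
By attaching pendant edges that are open with probability one, we may assume that the four vertices are distinct. Run a depth-first search from $x_1$, stopping once it has found two of the other three vertices. Let $\mathcal R$ be the event that it finds $x_2$ and then $x_3$. On $\mathcal R$, the stack is an open path $\pi$ from $x_1$ to $x_3$, and $x_2$ is joined to $\pi$ by a possibly empty branch of the search tree. Every edge from an unvisited vertex to a visited vertex outside $\pi$ has been revealed to be closed.

Resample the unrevealed edges to obtain $\omega'$. By Cauchy--Schwarz,
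\[
\P(\mathcal R,\ x_1\lra x_4)^2\leq\tau_{123}\,\P(\mathcal R,\ x_1\lra x_4\text{ in both $\omega$ and $\omega'$}).
\]
On the last event, each of the two configurations joins $x_4$ to a vertex of $\pi$ using unrevealed edges only. Cut $\pi$ at the earlier of these two vertices, and attach the branch leading to $x_2$ to a half that it meets. This gives witnesses, one in each configuration and sharing no revealed edge, either for the connection of $\{x_1,x_2,x_4\}$ and of $\{x_3,x_4\}$, or for that of $\{x_1,x_4\}$ and of $\{x_2,x_3,x_4\}$. The two parts of Theorem~\ref{thm:gladkov} now give
\begin{align*}
\P(\mathcal R,\ x_1\lra x_4)^2&\leq2\tau_{123}(\tau_{124}\tau_{34}+\tau_{14}\tau_{234})\\
&\leq16\bigl(s_1\sqrt{s_2s_3}+s_3\sqrt{s_1s_2}\bigr)\leq16(s_1s_2+s_1s_3+s_2s_3).
\end{align*}
Summing over the six possible orders of discovery proves \eqref{eq:four}.

The entry of $\E[P\otimes P]$ at $((x_1,x_2),(x_3,x_4))$ is $\P(x_1\lra x_3,\,x_2\lra x_4)$, which is at most $s_2+\tau_{1234}$ by the BK inequality. The matrix with entries $s_2$ has norm at most $\chi^2$. For a function $F\geq0$ on pairs, write $F_{ij}=F(x_i,x_j)$. Then
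\begin{align*}
2F_{12}F_{34}\sqrt{s_1s_2}&\leq F_{12}^2\tau_{13}\tau_{34}+F_{34}^2\tau_{42}\tau_{21},\\
2F_{12}F_{34}\sqrt{s_1s_3}&\leq F_{12}^2\tau_{14}\tau_{43}+F_{34}^2\tau_{32}\tau_{21},\\
2F_{12}F_{34}\sqrt{s_2s_3}&\leq F_{12}^2\tau_{13}\tau_{24}+F_{34}^2\tau_{32}\tau_{41}.
\end{align*}
Each of the six terms on the right has sum over $x_1,\dots,x_4$ at most $\chi^2\|F\|_2^2$. The norm is therefore at most $(1+3\cdot24)\chi^2$.
\end{proof}

We deduce Proposition~\ref{prop:layers} by the second moment method over random paths, in the manner of \cite{FP,BPP}.

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Write $\chi=\chi_W$. We may assume that $z\notin W$. Choose generators $v_1,v_2,\dots$ of $W'/W$ with $\beta J(v_i)\chi\geq\eta$, each lying outside the group generated by its predecessors. Let $n_i\leq L$ be the order of $v_i$ modulo that group. Every coset has a unique expansion $\sum_is_iv_i$ with $0\leq s_i<n_i$, and we call $\sum_is_i$ its \emph{height}.

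Expand $z+W$ in this way, let $h$ be its height, and let $q$ be the number of indices with $s_i>0$. Order these indices uniformly at random. Let $\Gamma$ be the path in $W'/W$ that treats them in this order, taking $s_i$ consecutive steps $v_i$ for the index $i$. At time $t$ this path has height $t$, so two such paths can meet only at equal times.

Place an independent Poisson number of edges, with mean $\beta J(y-x)$, between each pair $x,y$. For each two cosets differing by some $v_i$, thin the edges between them so that the matrix of mean edge counts has all row and column sums equal to $\eta/\chi$. Let $P_t$ be the connectivity matrix of the configuration inside the $t$th coset of $\Gamma$, and let $N_t$ be the matrix of thinned edge counts for the $t$th step. Define
\[
Z_\Gamma=P_0N_1P_1\cdots N_hP_h.
\]
The entries of $Z_\Gamma$ have expected sum $|W|\chi\eta^h$, and $Z_\Gamma(x,y)>0$ implies that $x\lra y$ in $W'$.

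Fix two such paths $\Gamma$ and $\Gamma'$, and put $\cP_t=\E[P_t\otimes P_t']$ and $\cN_t=\E[N_t\otimes N_t']$. Let $I$ be the indicator of the diagonal. Independence between heights gives
\[
\E\sum_{x,y}Z_\Gamma(x,y)Z_{\Gamma'}(x,y)=\langle I,\cP_0\cN_1\cP_1\cdots\cN_h\cP_hI\rangle\leq|W|\chi\prod_{t=1}^h\bigl\|\cP_{t-1}^{1/2}\cN_t\cP_t^{1/2}\bigr\|,
\]
because each $\cP_t$ is positive semidefinite and $\langle I,\cP_0I\rangle=\langle I,\cP_hI\rangle=|W|\chi$.

We have $\|\cP_t\|\leq\chi^2$ if the paths are apart at time $t$, and $\|\cP_t\|\leq73\chi^2$ otherwise by Lemma~\ref{lem:operator}. Unless the paths meet at both times $t-1$ and $t$, we have $\cN_t=\E N_t\otimes\E N_t'$, which has norm at most $\eta^2/\chi^2$. If they do meet at both times, the Poisson variances add a term $\mathcal D$ with $\|\mathcal D\|\leq\eta/\chi$ and $\mathcal D=\Pi\mathcal D\Pi$, where $\Pi$ is multiplication by $I$. At a meeting time $\|\cP_t^{1/2}\Pi\|^2=\|\Pi\cP_t\Pi\|\leq\chi$.

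The $t$th factor in the product is therefore at most $\eta^2$ if the paths are apart at both times, and at most $73\eta^2+\eta\leq74\eta$ in every case. Let $Y$ be the number of $l\in\{0,\dots,q\}$ for which the first $l$ indices of the two orderings form the same set. At a meeting, both paths have completed the same set of indices, so there are at most $LY$ meetings. With $B=(74/\eta)^{2L}$, we obtain
\[
\E\sum_{x,y}Z_\Gamma(x,y)Z_{\Gamma'}(x,y)\leq|W|\chi\eta^{2h}B^Y.
\]

Now let the two orderings be independent. Expanding $B^{Y-2}\leq(1+B)^{Y-2}$ over sets of coincidences in $\{1,\dots,q-1\}$ gives $\E B^Y\leq Bf_q$, where
\[
f_q=\sum_{k\geq1}\ \sum_{\substack{a_1+\dots+a_k=q\\a_i\geq1}}B^k\,\frac{a_1!\cdots a_k!}{q!}=B+B\sum_{a=1}^{q-1}\binom qa^{-1}f_{q-a}.
\]
Since $\sum_{a=1}^{q-1}\binom qa^{-1}\to0$, the sequence $f_q$ is bounded in terms of $B$. Applying Cauchy--Schwarz to the average of $Z_\Gamma$ over $\Gamma$, we conclude that
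\[
|W|\,\tau_{W'}(z+W)\geq\frac{(|W|\chi\eta^h)^2}{|W|\chi\eta^{2h}\,\E B^Y}\geq c(L,\eta)|W|\chi.\qedhere
\]
\end{proof}

The second estimate concerns a single crossing, but is pointwise.

\begin{lemma}\label{lem:second}
Let $W$ be a finite subgroup and let $K$ be the cluster of $o$ inside $o+W$. Let $K'$ be the cluster of $z$ in an independent Bernoulli percolation whose edge probabilities are at most those of $\P_\beta$. If $0\leq F(x,y)\leq f(y-x)$, then $X=\sum_{x\in K,\,y\in K'}F(x,y)$ satisfies
\[
\E X^2\leq8\,\tau(W)f(\bbH)\,\E X.
\]
\end{lemma}

\begin{proof}
For $e=(x,y)$ with $x\in o+W$, let $w(e)=\P(x\in K)\P(y\in K')$. Apply part 1 of Theorem~\ref{thm:gladkov} to both clusters, and then use $2\sqrt{w(e)w(e')}\leq w(e)+w(e')$. This gives
\[
\E X^2\leq8\sum_eF(e)w(e)\sum_vf(v)\sum_{x'\in o+W}\sqrt{\tau(x,x')\tau(y,x'+v)}.
\]
The innermost sum is at most $\tau(W)$ by Cauchy--Schwarz and \eqref{eq:PD}.
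\end{proof}

\subsection{The restricted susceptibility}

We will use the sharpness of the phase transition \cite{AB,DCT}, which states that $\chi(\beta)<\infty$ for every $\beta<\beta_c$.

\begin{prop}\label{prop:restricted}
We have $1\leq\beta_c\preceq1$, and $\chi_n\preceq b^n$ for all $\beta\leq\beta_c$ and $n\geq0$.
\end{prop}

\begin{proof}
Since $\gamma_1>1$, we can choose a constant $\ell$ with $c(L,1)[H_{n+\ell}:H_n]\geq b^\ell$ for all $n$. By (A4), there is a constant $C$ such that Proposition~\ref{prop:layers} applies to $H_n\subseteq H_{n+\ell}$ with $\eta=1$ whenever $\beta\chi_n\geq Cb^n$. Summing its conclusion over cosets gives
\[
\beta\chi_n\geq Cb^n\quad\Longrightarrow\quad\beta\chi_{n+\ell}\geq Cb^{n+\ell}.
\]
Iterating this implication would make $\chi(\beta)$ infinite, so $\beta\chi_n<Cb^n$ for all $n$ and all $\beta<\beta_c$. The case $n=0$ gives $\beta_c\leq C$, while \eqref{eq:phi} with $W=\{0\}$ gives $\beta_c\geq1$. The claim follows because $\chi_n$ is continuous and increasing in $\beta$.
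\end{proof}

From now on $\beta_c/2\leq\beta\leq\beta_c$, so that $\beta\asymp1$. Following \cite{DCT}, we define
\[
M=M(\beta)=\inf\{n\geq0:\beta\lambda_n\chi_n\leq1/2\}.
\]
We have $M(\beta_c)=\infty$, since otherwise \eqref{eq:phi} and continuity would make $\chi$ finite at some parameter above $\beta_c$. If $\beta<\beta_c$, then $M<\infty$ and $\chi_M\leq\chi(\beta)\leq2\chi_M$. Since $\chi_n\geq\chi_{n-1}>1/(2\beta\lambda_{n-1})$ for $1\leq n\leq M$, we obtain
\begin{equation}\label{eq:chi}
\chi_n\asymp b^n\quad\text{for }n\leq M,\qquad\text{and}\qquad\chi(\beta)\asymp1/\lambda_M\quad\text{for }\beta<\beta_c.
\end{equation}

We next show that a subgroup which omits most of $H_j$ is subcritical beyond scale $j$.

\begin{lemma}[Thin subgroups]\label{lem:thin}
There is a constant $B_0$ such that $\chi_V\preceq b^j$ for every $j$ and every finite subgroup $V$ with $[V+H_j:V]\geq B_0$.
\end{lemma}

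\begin{proof}
Let $W=V\cap H_j$, so that $[H_j:W]\geq B_0$. If $\beta\lambda_j\chi_W\leq1/2$, then $\chi_V\leq2\chi_W\preceq b^j$ by \eqref{eq:phi} and Proposition~\ref{prop:restricted}. Suppose instead that $\beta\lambda_j\chi_W>1/2$, so that $\chi_W\succeq b^j$.

Let $1<B\leq B_0$, and let $i\leq j$ be minimal with $[W+H_i:W]\geq B$. By (A3), this index is $O(B)$ and $B_0\preceq Bb^{\gamma_2(j-i)}$. By (A4), $(W+H_i)/W$ is generated by cosets with $\beta J(v)\chi_W\succeq b^{j-i}/B$. If $B_0$ is large enough in terms of $B$, Proposition~\ref{prop:layers} therefore applies with $\eta=1$, and
\[
\chi_j\geq\chi_{W+H_i}\succeq B\chi_W\succeq Bb^j.
\]
This contradicts Proposition~\ref{prop:restricted} when $B$ is a large constant.
\end{proof}

\subsection{Upper bounds on the unrestricted two-point function}

We now account for paths that leave $H_n$ and return to it.

\begin{prop}\label{prop:unrestricted}
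We have $\tau(H_n)\preceq b^n$ for every $n\geq0$.
\end{prop}

Let $\mu_n=\tau_n/\chi_n$. This is a probability measure on $H_n$ with $0\leq\widehat\mu_n\leq1$. We will deduce the proposition from the following lemma.

\begin{lemma}[Flat or concentrated on a subgroup]\label{lem:flatten}
For all $n\leq m\leq M$ there are an index $j\in[n,m]$ and a subgroup $V$, with $H_n\subseteq V\subseteq H_j$, such that
\[
\mu_j(V)\succeq1\qquad\text{and}\qquad[H_j:V]\succeq[H_m:H_n]\,\mu_m^{*r}(H_n).
\]
\end{lemma}

The proof uses the Balog--Szemer\'edi--Gowers theorem \cite{BS,Gowers} and Ruzsa's version of Freiman's theorem \cite{Ruzsa}, which combine as follows.

\begin{theorem}\label{thm:BSG}
For every $L$ and $\delta>0$ there is $\delta'>0$ with the following property. Let $E$ be a finite non-empty subset of an abelian group of exponent dividing $L$, and suppose that $k_1k_2^{-1}=k_3k_4^{-1}$ has at least $\delta|E|^3$ solutions in $E$. Then there is a subgroup $Q$ with $|Q|\leq|E|/\delta'$, some coset of which contains at least $\delta'|E|$ elements of $E$.
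\end{theorem}

We also need the percolation analogue of the decomposition of walks in Section~\ref{sec:green}. Fix $R\geq2$. If a simple open path has at least $R-1$ edges, mark $R-1$ edges of highest level and let $j$ be the lowest marked level. Each of the $R$ remaining subpaths stays in a coset of $H_j$. For $m\leq\infty$, the BK inequality thus gives
\begin{equation}\label{eq:paths}
\tau_m\leq\sum_{s=0}^{R-2}(\beta J\one_{H_m})^{*s}+\sum_{j=1}^m\tau_j^{*R}*\bigl(\beta J\one_{H_m\setminus H_{j-1}}\bigr)^{*(R-1)}.
\end{equation}
By Proposition~\ref{prop:restricted} and (A1), there are therefore probability measures $\nu_j=\nu_{j,m,R}$ such that
\begin{equation}\label{eq:selfconv}
\tau_m\preceq_R\sum_{j=0}^mb^j\,\mu_j^{*R}*\nu_j.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:flatten}]
Fix $n$. For $j\geq n$ put
\[
S_R(j)=[H_j:H_n]\,\mu_j^{*R}(H_n)=\sum_k\widehat\mu_j(k)^R,
\]
where $k$ ranges over the characters of $H_j/H_n$. Take $R=2r$ in \eqref{eq:selfconv}, divide by $\chi_m\asymp b^m$, and take the $r$th convolution power. In each resulting term, keep the factor of largest index and remove the others using \eqref{eq:PD}. This gives
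\[
\mu_m^{*r}(H_n)\preceq\sum_{j=0}^mb^{r(j-m)}\mu_j^{*2r}(H_n)\preceq\sum_{j=n}^mb^{r(j-m)}\mu_j^{*2r}(H_n),
\]
where the second step holds because $\mu_j^{*2r}(H_n)=1$ for $j\leq n$. Since $r\geq\gamma_2+1$, (A3) implies that $S_r(m)\preceq\max_{n\leq j\leq m}S_{2r}(j)$.

Let $S=\max_{n\leq j\leq m}S_r(j)$. Applying the last estimate at an index that attains this maximum, we find $j\in[n,m]$ and a constant $c>0$ with
\[
S_{2r}(j)\geq cS\qquad\text{and}\qquad S_r(j)\leq S.
\]
Regard $f=\widehat\mu_j$ as a function on the characters of $H_j/H_n$. Let $\eps=(c/2)^{1/r}$ and $E=\{f\geq\eps\}$. Since $S_{2r}(j)\leq|E|+\eps^rS$, we have $|E|\succeq S$. For every $E_0\subseteq E$, Jensen's inequality gives
\begin{equation}\label{eq:spectrum}
\sum_{k_1,k_2\in E_0}f(k_1k_2^{-1})=\sum_x\mu_j(x)\Bigl|\sum_{k\in E_0}k(x)\Bigr|^2\geq\eps^2|E_0|^2.
\end{equation}
So at least $\eps^2|E|^2/2$ pairs from $E$ have their quotient in the set $\{f\geq\eps^2/2\}$. This set has at most $(2/\eps^2)^rS\preceq|E|$ elements. By Cauchy--Schwarz, $E$ satisfies the hypothesis of Theorem~\ref{thm:BSG} with $\delta\succeq1$.

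Let $Q$ be the resulting subgroup, and let $E_0$ be the part of $E$ in the distinguished coset. Then $|E_0|\asymp|Q|\asymp|E|$, and \eqref{eq:spectrum} gives $\sum_{k\in Q}f(k)\geq\eps^2|E_0|$. The annihilator $V$ of $Q$ in $H_j$ therefore satisfies
\[
\mu_j(V)=\frac1{|Q|}\sum_{k\in Q}f(k)\succeq1\qquad\text{and}\qquad[H_j:V]=|Q|\succeq S\geq S_r(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unrestricted}]
By monotonicity we may take $\beta=\beta_c$, so that $M=\infty$. Fix $n\leq m$ and let $j$ and $V$ be as in Lemma~\ref{lem:flatten}. Put $V_i=V+H_i$, so that $V_n=V$ and $V_j=H_j$. Let $\ell$ be a large integer. Call $i\in\{n,n+\ell,n+2\ell,\dots\}$ \emph{wide} if $i+2\ell\leq j$ and $[V_{i+\ell}:V_i]\geq B_0$.

Suppose that $i$ is wide. Then $\chi_{V_i}\preceq b^{i+\ell}$ by Lemma~\ref{lem:thin}. Summing \eqref{eq:SL} for the pair $V_i\subseteq H_j$ over $V_i$ gives
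\[
\tau_j(V_i)\preceq b^{i+\ell}\Bigl(1+\sum_{y\in H_j\setminus V_i}J(y)\,\tau_j(V_i-y)\Bigr).
\]
The points $y\in H_{i+2\ell}\setminus V_i$ have total weight at most $\lambda_i$, and satisfy $V_i-y\subseteq V_{i+2\ell}\setminus V_i$. The other points have total weight at most $\lambda_{i+2\ell}$. Dividing by $\chi_j\succeq b^{i+2\ell}$, we obtain
\[
1\preceq\mu_j(V_i)\preceq b^{-\ell}+b^\ell\mu_j(V_{i+2\ell}\setminus V_i),
\]
with constants independent of $\ell$. For large $\ell$ it follows that $\mu_j(V_{i+2\ell}\setminus V_i)\succeq b^{-\ell}$.

No point lies in more than two of these sets, so there are $O(b^\ell)$ wide indices. By (A3), these indices and the final stretch of fewer than $2\ell$ levels contribute a factor $O_\ell(1)$ to $[H_j:V]$. Hence
\[
[H_j:V]\preceq_\ell B_0^{(m-n)/\ell}.
\]
Fix $\ell$ large enough that we also have $B_0^{1/\ell}\leq b^{(\gamma_1-1)/2}$. Lemma~\ref{lem:flatten} and (A3) then give $\mu_m^{*r}(H_n)\preceq b^{-(\gamma_1+1)(m-n)/2}$ for all $m\geq n$. Finally, \eqref{eq:selfconv} for $\tau=\tau_\infty$ with $R=r$, together with \eqref{eq:PD}, yields
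\[
\tau(H_n)\preceq\sum_{m\geq0}b^m\mu_m^{*r}(H_n)\preceq b^n+b^n\sum_{m>n}b^{-(\gamma_1-1)(m-n)/2}\preceq b^n.\qedhere
\]
\end{proof}

\subsection{Equidistribution}

Proposition~\ref{prop:unrestricted} allows us to apply Lemma~\ref{lem:flatten} a second time, now losing only constants.

\begin{prop}\label{prop:equi}
For every $m\leq M$ we have $\mu_m^{*r}\preceq U_m\preceq\mu_m$.
\end{prop}

We begin with a partial converse to \eqref{eq:SL}; see \cite{PS} for a converse of a different kind on high-dimensional Euclidean lattices. A \textbf{route} at scale $n$ is a sequence $(v_1,\dots,v_s)$ in $\bbH/H_n$, with $s\geq0$, whose partial sums $0,v_1,v_1+v_2,\dots$ are distinct. It goes \textbf{from $o$ to $z$ in $D$} if each coset $o+v_1+\dots+v_i$ with $0\leq i\leq s$ is contained in $D$, and the last of them contains $z$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $n\geq0$.
\begin{enumerate}
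\item Let $D$ be disjoint from $o+H_n$, let $z\in D$, and let $\mathcal S\subseteq(o+H_n)\times D$. The probability that there is an open edge $(x,y)\in\mathcal S$ with $o\lra x$ in $o+H_n$ and $y\lra z$ in $D$ is
\[
\succeq\sum_{(x,y)\in\mathcal S}\tau_n(x-o)J(y-x)\tau_D(y,z).
\]
\item There is a constant $c_0>0$ such that, for every union $D$ of cosets of $H_n$ and all $o,z\in D$,
\[
\tau_D(o,z)\geq\sum c_0^s\bigl(\tau_n^{*(s+1)}*(J\one_{v_1})*\dots*(J\one_{v_s})\bigr)(z-o),
\]
where the sum is over the routes from $o$ to $z$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, the clusters of $o$ in $o+H_n$ and of $z$ in $D$ are independent. Define $X$ as in Lemma~\ref{lem:second}, with $F(x,y)=\beta J(y-x)\one_{\mathcal S}(x,y)$ and $f=\beta J_n$. Proposition~\ref{prop:unrestricted} gives $\E X^2\preceq\E X$. The probability in question is
\[
\E[1-e^{-X}]\geq\E\frac X{1+X}\geq\frac{(\E X)^2}{\E X+\E X^2}\succeq\E X.
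\]

For part 2, if $z\in o+H_n$ then only the empty route contributes, and $\tau_D(o,z)\geq\tau_n(z-o)$. Otherwise put $D'=D\setminus(o+H_n)$. Part 1 gives
\[
\tau_D(o,z)\geq c_0\sum_{x\in o+H_n}\sum_{y\in D'}\tau_n(x-o)J(y-x)\tau_{D'}(y,z),
\]
and the claim follows by iterating this inequality.
\end{proof}

\begin{lemma}[A Harnack inequality]\label{lem:harnack}
If $1\leq i\leq j\leq M$ and $w\in H_j$, then
\[
\tau_j(w+H_{i-1})\succeq\tau_j(w+H_i).
\]
\end{lemma}

\begin{proof}
By (A4) and \eqref{eq:chi}, Proposition~\ref{prop:layers} applies to $H_{i-1}\subseteq H_i$ with $\eta\succeq1$. Thus
\begin{equation}\label{eq:children}
\tau_i(x+H_{i-1})\succeq b^i\qquad\text{for every }x\in H_i.
\end{equation}
Together with Proposition~\ref{prop:unrestricted}, this settles the case $w\in H_i$.

Otherwise let $z=-w$, $D=H_j\setminus H_i$ and $h(x)=\sum_{y\in D}J(y-x)\tau_D(y,z)$. For each $o\in H_i$,
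\[
\sum_{x\in H_i}\tau_i(x-o)h(x)\preceq\tau_j(w+o)=\tau_{H_j}(o,z)\preceq\sum_{x\in H_i}\tau(x-o)h(x).
\]
The first inequality is Lemma~\ref{lem:glue}, and the second is the BK inequality applied at the last exit from $H_i$. Summing the first over $o\in H_{i-1}$ and using \eqref{eq:children} gives $\tau_j(w+H_{i-1})\succeq b^ih(H_i)$. Summing the second over $o\in H_i$ gives $\tau_j(w+H_i)\preceq b^ih(H_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Let $j\leq M$, let $V$ be a subgroup of $H_j$, and put $V_i=V+H_i$. If $V_i\neq V_{i-1}$, then every coset of $H_i$ in $V_i$ contains a coset of $H_{i-1}$ disjoint from $V_{i-1}$. In this case Lemma~\ref{lem:harnack} gives $\mu_j(V_i\setminus V_{i-1})\succeq\mu_j(V_i)$. Since $[V_i:V_{i-1}]\preceq1$, there is therefore a constant $c>0$ such that
\begin{equation}\label{eq:nonconc}
\mu_j(V)\leq[H_j:V]^{-c}.
\end{equation}
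In particular, the subgroup in Lemma~\ref{lem:flatten} has bounded index. Taking $n=0$ there gives $\sum_k\widehat\mu_m(k)^r\preceq1$, where $k$ ranges over the characters of $H_m$. This proves that $\mu_m^{*r}\preceq U_m$.

Applying \eqref{eq:nonconc} to $\ker k$ shows that $1-\widehat\mu_m(k)\succeq1$ for every non-trivial $k$. Hence there is a constant $R$ with $\sum_{k\neq1}\widehat\mu_m(k)^R\leq1/2$, and so
\begin{equation}\label{eq:mix}
\mu_m^{*s}\geq\tfrac12U_m\qquad\text{for all $s\geq R$ and $m\leq M$.}
\end{equation}

It remains to show that $\tau_m(z)\succeq b^m/|H_m|$ for $z\in H_m$. By (A3), $b^m/|H_m|\preceq b^{m'}/|H_{m'}|$ for $m'\leq m$, so we may assume that $z$ has level exactly $m\geq1$. Fix a constant $\ell$ with $2^\ell\geq L^{2R}$, and let $n=\max\{m-\ell,0\}$. By (A4), the group $H_m/H_n$ has a connected Cayley graph whose generators satisfy $J(v)\succeq b^{-n}$. This graph has $O(1)$ vertices.

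If $n>0$, the graph has at least $2^\ell$ vertices, hence degree at least $2R$, and hence a cycle of length greater than $2R$. Being finite, connected and transitive, it has no cut vertex. Menger's theorem gives disjoint paths from $H_n$ and $z+H_n$ to this cycle. Joining them along the longer arc gives a route of length at least $R$ from $0$ to $z$ in $H_m$. Lemma~\ref{lem:glue}, \eqref{eq:chi} and \eqref{eq:mix} then give
\[
\tau_m(z)\succeq b^n/|H_n|\succeq b^m/|H_m|.
\]
If $n=0$ then $\mu_n=U_n$, and any route from $0$ to $z$ in the Cayley graph gives the same bound.
\end{proof}

For $n\leq M$ we now have $\tau_n^{*(s+1)}\succeq\chi_n^{s+1}U_n$, uniformly in $s\geq0$. Part 2 of Lemma~\ref{lem:glue} therefore gives a constant $c_1>0$ such that
\begin{equation}\label{eq:routes}
\tau_D(o,z)\succeq\frac{b^n}{|H_n|}\sum\prod_{i=1}^s\bigl(c_1b^nJ(v_i)\bigr),
\end{equation}
where the sum is over the routes at scale $n$ from $o$ to $z$ in $D$.

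\subsection{Pointwise bounds}

We prove the two theorems together. In the critical case $M=\infty$ and $\kappa=0$, and every mention of $\theta$ below can be ignored.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sub}]
For $0<\theta\leq1$, let $\P^\theta$ be the model in which the intensity $\beta J$ is multiplied by $\theta$ on edges of level greater than $M$. Let $\tau^\theta\leq\tau$ be its two-point function.

\medskip
\noindent\emph{The upper bound.} Paths with at most $r-2$ edges of level greater than $M$ contribute only to the first sum and the terms $j\leq M$ of \eqref{eq:paths} with $R=r$. By Proposition~\ref{prop:equi} and \eqref{eq:absorb}, their total contribution is $\preceq\Sigma_M$. Paths with exactly $s\geq r-1$ such edges contribute at most
\[
\tau_M^{*(s+1)}*(\theta\beta J_M)^{*s}\preceq b^MU_M*\bigl(\theta J_M/(2\lambda_M)\bigr)^{*s},
\]
uniformly in $s$, because $\beta\lambda_M\chi_M\leq1/2$. The first argument also applies inside $H_n$. We obtain
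\begin{equation}\label{eq:upper}
\tau^\theta\preceq\Sigma_M+T_{M,\theta/2},\qquad\text{and}\qquad\tau_n\preceq\sum_{j\leq n}g_{j,n}\quad\text{for }n\leq M.
\end{equation}
Taking $\theta=1$ and applying Proposition~\ref{prop:green} gives $\tau\preceq G_{\lambda_M}$. By \eqref{eq:chi}, this is the upper bound in both theorems.

\medskip
\noindent\emph{The lower bound beyond scale $M$.} Suppose that $M<\infty$ and $\theta\leq1/2$. Then $T_{M,\theta}(z)$ is $b^M/|H_M|$ times the total weight of the walks from $H_M$ to $z+H_M$ in $\bbH/H_M$, where a step $v\neq0$ has weight $\theta J(v)/\lambda_M$. Each walk is a route with a closed walk inserted at each vertex, and the closed walks at a vertex have total weight at most $2$. Thus
\[
T_{M,\theta}(z)\leq\frac{2b^M}{|H_M|}\sum\prod_{i=1}^s\frac{2\theta J(v_i)}{\lambda_M},
\]
where the sum is over routes from $0$ to $z$. By \eqref{eq:routes}, we can fix a constant $\theta\leq1/2$ such that $T_{M,\theta}\preceq\tau$.

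Put $\kappa=(\theta^{-1}-1)\lambda_M$. By \eqref{eq:chi}, it suffices to prove that $G_\kappa\preceq\tau$. Proposition~\ref{prop:green} and \eqref{eq:upper} give
\begin{equation}\label{eq:known}
G_\kappa\preceq\Sigma_M+\tau,\qquad\tau^\theta\preceq G_\kappa,\qquad\tau_n\preceq G_{\kappa,n}\quad\text{for }n\leq M.
\end{equation}
The measures $\P^\theta$ and $\P_\beta$ agree inside cosets of $H_M$, and the intensities of $\P^\theta$ lie between $\theta\beta J$ and $\beta J$. So for $n\leq M$, the proofs of Lemma~\ref{lem:glue} and \eqref{eq:routes} apply to $\P^\theta$, with different constants.

\medskip
\noindent\emph{The lower bound at a single scale.} Fix $z$ and let $N$ be its level. If $N\leq M$, then (A3) and Proposition~\ref{prop:equi} give
\begin{equation}\label{eq:large}
\sum_{N\leq n\leq M}g_n(z)\preceq\sum_{n\geq N}\frac{b^n}{|H_n|}\preceq\frac{b^N}{|H_N|}\preceq\tau(z).
\end{equation}

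Now let $n\leq M\wedge(N-1)$. Let $K_n$ be the cluster of $0$ inside $H_n$, and put $H_{-1}=\emptyset$. Let $\cE_n$ be the event that an open edge joins a point of $K_n\setminus H_{n-1}$ to a point outside $H_{N-1}$ that is connected to $z$ in $H_n^c$. This event implies that $0\lra z$.

Proposition~\ref{prop:equi} gives $\tau_n(H_n\setminus H_{n-1})\succeq b^n$. Part 1 of Lemma~\ref{lem:glue}, followed by \eqref{eq:routes} with $D=H_n^c$, therefore gives
\[
\P^\theta(\cE_n)\succeq\frac{b^n}{|H_n|}\sum\prod_{i=1}^sb^nJ(v_i),
\]
where the sum is over the routes from $0$ to $z$ with $s\leq r-1$ and $v_1\not\subseteq H_{N-1}$.

The quantity $g_n(z)$ is the same expression summed over all sequences of at most $r-1$ non-zero cosets with sum $z+H_n$. From such a sequence, extract a minimal subsequence with the same sum. No non-empty part of it sums to zero, so it is a route in any order. Since $z\notin H_{N-1}$, one of its terms lies outside $H_{N-1}$, and we place that term first. There are $O(1)$ choices of subsequence and order, and summing over each discarded term costs a factor $b^n\lambda_n\preceq1$. Hence
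\begin{equation}\label{eq:single}
g_n(z)\preceq\P^\theta(\cE_n)\leq\tau(z).
\end{equation}

\medskip
\noindent\emph{Adding the scales.} We show that the events $\cE_n$ are nearly disjoint. Let $K'$ be the cluster of $z$ in $\bbH\setminus K_n$. On $\cE_n$, an open edge of level at least $N$ joins $K_n$ to $K'$.

Suppose that $\cE_{n'}$ also occurs, where $n<n'\leq M\wedge(N-1)$. The resulting path from $0$ to $z$ leaves $K_n$ for the last time along an edge inside $H_{n'}$. This edge joins $K_n$ to $K'$. Its level is less than $N$, and exceeds $n$ by the definition of $K_n$.

Given $K_n$ and $K'$, the edges from $K_n$ to $H_n^c$ retain their original product law. It follows that
\[
\P^\theta\Bigl(\cE_n\cap\bigcup_{n'>n}\cE_{n'}\Bigr)\leq\E[X_{N-1}X_n],\qquad\text{where}\quad X_i=\beta\sum_{x\in K_n,\,y\in K'}J_i(y-x).
\]
Given $K_n$, the set $K'$ is stochastically dominated by the cluster of $z$ in an independent sample of $\P^\theta$. We may therefore take $K'$ to be this independent cluster on the right-hand side. Then \eqref{eq:known} gives
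\[
\E X_{N-1}\leq\E X_n=\beta(\tau_n*J_n*\tau^\theta)(z)\preceq(G_{\kappa,n}*J_n*G_\kappa)(z)\leq G_\kappa(z),
\]
where the last inequality comes from splitting the walk at its first exit from $H_n$. Lemma~\ref{lem:second} and Proposition~\ref{prop:unrestricted} give $\E X_i^2\preceq b^{n-i}\E X_i$. By Cauchy--Schwarz,
\[
\P^\theta\Bigl(\cE_n\cap\bigcup_{n'>n}\cE_{n'}\Bigr)\preceq b^{-(N-n)/2}G_\kappa(z).
\]

The events $\cE_n\setminus\bigcup_{n'>n}\cE_{n'}$ are disjoint and imply that $0\lra z$. So, uniformly in $\ell\geq1$,
\[
\sum_{n\leq M\wedge(N-\ell)}\P^\theta(\cE_n)\preceq\tau(z)+b^{-\ell/2}G_\kappa(z).
\]
Combining this with \eqref{eq:known}, \eqref{eq:large} and \eqref{eq:single} gives
\[
G_\kappa(z)\preceq\ell\,\tau(z)+b^{-\ell/2}G_\kappa(z).
\]
Since $\gamma_1>1$, the quantity $G_\kappa(z)$ is finite. Taking $\ell$ to be a large constant completes the proof.
\end{proof}

\subsection{Power laws and the triangle condition}

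\begin{proof}[Proof of Corollary~\ref{cor:stable}]
By \eqref{eq:stable}, the balls $H_n=\Lambda_n$ form an adapted chain with $b=L^\alpha$ and $\gamma_1=\gamma_2=d/\alpha$. Thus \eqref{T} holds by Remark~\ref{rem:converse}. The first estimate follows from \eqref{eq:chi} and Propositions~\ref{prop:unrestricted} and~\ref{prop:equi}, and it includes the pointwise lower bound.

For the pointwise upper bound, let $\langle x\rangle=L^N$ and recall from \eqref{eq:upper} that $\tau(x)\preceq\sum_ng_n(x)$. The terms with $n\geq N$ sum to $O(L^{-(d-\alpha)N})$. If $n<N$, then every contribution to $g_n(x)$ has a step of level at least $N$, so
\[
g_n(x)\preceq L^{2\alpha n}\|U_n*J_{N-1}\|_\infty\preceq L^{2\alpha n}\min\bigl\{L^{-dn-\alpha N},\ \|J_{N-1}\|_\infty\bigr\}.
\]
Under either of the two additional hypotheses, these terms also sum to $O(L^{-(d-\alpha)N})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
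By Theorem~\ref{thm:main}, the triangle diagram is comparable to $G^{*3}(0)=\frac12\int_0^\infty t^2p_t(0)\,dt$.
\end{proof}

\end{document}
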